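\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\degpar}{\deg_{\mathrm{par}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title[Degrees of hypergeometric Hodge bundles]{Parabolic degrees of hypergeometric Hodge bundles from an Euler characteristic}
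\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irreducible hypergeometric equation with real parameters carries a polarized complex variation of Hodge structure. We give a short proof of Fougeron's theorem on the parabolic degrees of its Hodge bundles, with a necessary correction to the indexing of one formula. The proof rests on a sequence of integers which are nonnegative by the maximum principle and whose sum is one. It uses no middle convolution, no induction on the rank and no deformation of the equation, and it gives Fedorov's formula for the Hodge numbers at the same time.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a flat bundle over a hyperbolic curve can rarely be computed, but Eskin, Kontsevich, M\"oller and Zorich \cite{EKMZ} bounded their partial sums from below by parabolic degrees of holomorphic subbundles. For a variation of Hodge structure (VHS) the natural subbundles are the steps of the Hodge filtration. With this application in view, Fougeron \cite[Theorem 1.2]{Fou} expressed their degrees, for hypergeometric equations of any order, in terms of the positions of the parameters on a circle. The purpose of this note is to give a direct proof of that theorem.

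\medskip
\noindent\textbf{Hypergeometric equations.}
Fix real numbers $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$ with $\alpha_i-\beta_j\notin\Z$ for all $i,j$. Repetitions inside each list are allowed. The operator
\[
L=\prod_{i=1}^n(\D-\alpha_i)-z\prod_{j=1}^n(\D-\beta_j),\qquad \D=z\frac{d}{dz},
\]
defines a flat bundle $V=\mathcal D_X/\mathcal D_XL$ of rank $n$ on $X=\PP-\{0,1,\infty\}$. The solutions of $L$ are the flat sections of the dual $V^*$. Their local monodromy is classical, see \cite{BH} or \cite[Proposition 2.1]{Fed}.

\begin{proposition}\label{monodromy}
The monodromy of the solutions has eigenvalues $e^{2i\pi\alpha_k}$ at $0$ and $e^{-2i\pi\beta_k}$ at $\infty$, for $1\le k\le n$. At $1$ it differs from the identity by an operator of rank one.
\end{proposition}

\noindent\textbf{The intertwining diagram.}
Go once around $\R/\Z$, stepping up by one at each $\alpha_i$ and down by one at each $\beta_j$. Start at a lowest point of this closed walk and call its height $0$. Number the parameters in order of appearance and represent them in $[\alpha_1,\alpha_1+1)$, so that $\alpha_1$ is the smallest and $\beta_n$ the largest. Following \cite{Fou}, let $f(\alpha_i)$ and $f(\beta_j)$ be the heights just after the corresponding steps. Equal parameters give successive steps. Put
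\[
h_p=\#\{i\mid f(\alpha_i)=p\}=\#\{j\mid f(\beta_j)=p-1\},
\qquad \gamma=\sum_j\beta_j-\sum_i\alpha_i .
\]
We write $[\gamma]$ and $\{\gamma\}$ for the integer and fractional parts of $\gamma$, and $\one_P$ for $1$ or $0$ according as $P$ holds or not.

\medskip
\noindent\textbf{Variation of Hodge structure.}
The bundle $V$ carries a polarized complex VHS \cite[Corollary 8.1]{Sim}, unique up to a shift of the indices \cite[Proposition 1.13]{Del87}. We write its Hodge filtration increasingly, $0=F_0\subsetneq F_1\subset F_2\subset\cdots$, and set $\cE^p=F_p/F_{p-1}$. Consider the Deligne extension of $V$ whose residues have eigenvalues $\alpha_i$ at $0$, $1-\beta_j$ at $\infty$, and $0,\dots,0,\{\gamma\}$ at $1$. If the parameters lie in $[0,1)$, for instance if $\alpha_1=0$, this is the usual extension with eigenvalues in $[0,1)$. Let $\delta^p$ be the degree of the induced extension of $\cE^p$.

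\begin{theorem}\label{main}
For $1\le p\le n$ the bundle $\cE^p$ has rank $h_p$, and
\begin{align}
\degpar\cE^p&=\delta^p+\{\gamma\}\,\one_{p=[\gamma]+1}
 +\sum_{f(\alpha_i)=p}\alpha_i+\sum_{f(\beta_j)=p-1}(1-\beta_j),\label{par}\\
-\delta^p&=h_p-\one_{p\le[\gamma]}.\label{delta}
\end{align}
\end{theorem}

Formula \eqref{par} comprises the first two assertions of Fougeron's theorem. The third is written there as
\begin{equation}\label{printed}
-\delta^p=\#\{j\mid f(\beta_j)=p-1\text{ and }j\le n-[\gamma]\}.
\end{equation}
This is the same as \eqref{delta} when the $\beta$'s are numbered so that the last $[\gamma]$ of them have heights $0,\dots,[\gamma]-1$. Such a numbering always exists. However, the order of appearance, which is prescribed in the arXiv version of \cite{Fou}, is not always one, and \eqref{printed} is then false. Section~\ref{numbering} gives the exact condition and a counterexample.

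We work with $V$ because its parabolic weights are the ones in Fougeron's formulas. The Hodge bundles of $V^*$ are the duals of the $\cE^p$ and have the opposite parabolic degrees.

\medskip
\noindent\textbf{Earlier work.}
The ranks $h_p$, conjectured by Corti and Golyshev \cite{CG}, were obtained by Fedorov \cite{Fed} along with the local Hodge invariants at $0$ and $\infty$. He argues by induction on $n$, using the Hodge theory of middle convolution of Dettweiler and Sabbah \cite{DS}. Fougeron follows the invariant at $1$ through this induction, and then finds $\delta^p$ by deforming parabolic Higgs bundles and letting the parameters degenerate. Martin \cite{Mar} gave a more direct induction for the local invariants at all three points, and a recursion for the degrees, by multiplicative convolution; this also builds on \cite{DS}. For rational parameters, Qin and Xu \cite{QX} recover the Hodge numbers from a geometric model. Degrees have been computed without convolution when the Hodge bundles are line bundles \cite{EKMZ,DHT} and when the monodromy is unitary \cite{Wu}.

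Here the equation stays fixed, and only its extension across $0$ and $\infty$ moves with a real parameter $s$. We compute the Euler characteristics of the extended Hodge bundles as functions of $s$. One value of $s$ gives the degrees, and the jumps give the parabolic weights.

Two known ideas lie behind this computation. The first is that generic twists of a hypergeometric system by $z^s$ have one-dimensional cohomology \cite{Katz}; Terasoma \cite[\S8]{Ter} studied its Hodge type for rational data. The second is that, by Zucker's theory \cite{Zuc}, the Hodge numbers of such a cohomology group can be computed from degrees of Hodge bundles, as in \cite[\S2.3]{DS} and \cite{DHT}. We read this relation backwards. We only need the sign of the resulting expressions and prove it directly, so none of these results is used below.

\section{Degrees of the Hodge bundles}

In Sections \ref{vhs}--\ref{maximum}, $V$ may be any polarized complex VHS on $X$ whose local monodromies have eigenvalues of modulus one. We recall three general facts, labelled (A), (B) and (C). They are all the Hodge theory that the proof uses.

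\subsection{The Hodge metric}\label{vhs}
The Hodge filtration satisfies $\nabla_\D F_p\subset F_{p+1}$, so $\nabla_\D$ induces $\cO_X$-linear maps $\theta:\cE^p\to\cE^{p+1}$, the Higgs field. The Hodge metric of $V$ gives a quotient metric on $\cE^p$. The dual $V^*$ is a polarized VHS for the filtration by the annihilators of the $F_p$. Its Hodge bundles are the $(\cE^p)^*$ and its Higgs field is minus the transpose of $\theta$.

Griffiths' curvature formula (\cite{Gri}, \cite[\S7]{Sch}) gives, for a local holomorphic section $\sigma$ of $\cE^p$ and away from its zeros,
\[
\partial_w\partial_{\bar w}\log|\sigma|^2\ \ge\ \frac{|\theta^*\sigma|^2-|\theta\sigma|^2}{|\sigma|^2},
\qquad w=\log z .
\]
In particular:
\begin{itemize}
\item[(A)] If $\theta\sigma=0$, then $\log|\sigma|$ is subharmonic.
\end{itemize}

\subsection{Deligne extensions and parabolic degree}
Let $t$ be a coordinate centered at a puncture, $T$ the monodromy of the flat sections, and $a\in\R$. Write $T=e^{-2i\pi R}$, where the eigenvalues of $R$ lie in $[a,a+1)$. The Deligne extension $V^a$ is generated by the single-valued sections $t^Rv$, with $v$ multivalued and flat \cite{Del70}. In such a frame $\nabla=d+R\,dt/t$. We call the eigenvalues of $R$ the \emph{exponents} of the extension. We have $V^{a+1}=tV^a$, and we put $V^{>a}=V^{a+\epsilon}\subset V^a$ for small $\epsilon>0$.

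\begin{itemize}
\item[(B)] Each $F_p$ extends to a holomorphic subbundle of $V^a$.
\item[(C)] The sections of $V^a$ have Hodge norm $O(|t|^{a-\epsilon})$ for every $\epsilon>0$.
\end{itemize}
Fact (B) is the nilpotent orbit theorem. Fact (C) follows from the Hodge norm estimates, by which flat sections grow at most like a power of $|\log|t||$ on sectors. Both are due to Schmid \cite{Sch} for quasi-unipotent monodromy. For complex variations see \cite{Sim,Deng} and the statements in \cite[Chapter 2]{SS}.

By (B), the $F_p$ extend to subbundles of any extension $U$ of $V$ with the same meromorphic sections as the Deligne extensions. We denote the graded pieces by $\gr_pU$. An inclusion $U'\subset U$ of two such extensions induces inclusions $\gr_pU'\subset\gr_pU$, whose colengths add up to the length of $U/U'$.

\begin{definition}
For a puncture $x$, the \emph{local Hodge invariant} $\nu^p_a(x)$ is the length of $\gr_pV^a/\gr_pV^{>a}$ at $x$.
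\end{definition}

It depends only on $a$ modulo $\Z$, and its sum over $a\in\R/\Z$ is $\rk\cE^p$.

\begin{definition}
For $s\in\R$, let $V_s$ be the extension of $V$ to $\PP$ given by $V^s$ at $0$, by $V^0$ at $1$ and by $V^{-s}$ at $\infty$. Put $\cE^p_s=\gr_pV_s$. We call $s$ \emph{regular} if the exponents of $V_s$ lie in the open intervals $(s,s+1)$ at $0$ and $(-s,1-s)$ at $\infty$.
\end{definition}

The parabolic degree is
\begin{equation}\label{defpar}
\degpar\cE^p=\deg\cE^p_s+\sum_{x}\sum_a a\,\nu^p_a(x),
\end{equation}
where $a$ runs over $[s,s+1)$, $[0,1)$ and $[-s,1-s)$ for $x=0$, $1$ and $\infty$ respectively. The usual definition takes $s=0$, but the choice is immaterial: when a weight $a$ is replaced by $a+1$, the degree drops by $\nu^p_a(x)$ and the sum rises by the same amount.

\subsection{The maximum principle}\label{maximum}
The next lemma is a case of the well-known negativity of the kernel of a Higgs field (compare \cite{Sim,Zuo}).

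\begin{lemma}\label{vanishing}
If $s$ is regular, a global section $\sigma$ of $\cE^p_s$ with $\theta\sigma=0$ on $X$ is zero.
\end{lemma}

\begin{proof}
Choose $c>0$ such that the exponents of $V_s$ exceed $s+2c$ at $0$ and $-s+2c$ at $\infty$. Near each puncture $\sigma$ lifts to a section of $F_pV_s$, whose norm is at least $|\sigma|$. By (C), the function $|z|^{-s}|\sigma|$ is therefore $O(|t|^{2c})$ at $0$ and $\infty$, and $O(|t|^{-c/2})$ at $1$. Hence
\[
\log|\sigma|-s\log|z|+c\log|z-1|
\]
tends to $-\infty$ at all three punctures. It is subharmonic on $X$ by (A), so it is identically $-\infty$.
\end{proof}

\subsection{Euler characteristics}\label{euler}
We return to the hypergeometric bundle. By Proposition~\ref{monodromy}, its exponents modulo $\Z$ are the $\alpha_i$ at $0$ and the $-\beta_j$ at $\infty$. At $1$ the residue $R$ of $V^0$ has the same rank as $e^{-2i\pi R}-\Id$, namely one. The sum of all exponents is an integer, so the eigenvalues of $R$ are $0,\dots,0,\{\gamma\}$.

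Recall that $\chi=\dim H^0-\dim H^1=\deg+\rk$ for vector bundles on $\PP$. For $s$ in the interval $I=(\beta_n-1,\alpha_1+1)$, let
\[
\varphi(s)=\#\{i\mid\alpha_i<s\}-\#\{j\mid\beta_j<s\}
\]
be the height of the walk at $s$. Every parameter is at distance less than $1$ from $s$. So for regular $s\in I$ the exponents of $V_s$ are $\alpha_i+\one_{\alpha_i<s}$ at $0$ and $1-\beta_j-\one_{\beta_j<s}$ at $\infty$. By the residue theorem $\deg V_s$ is minus the sum of all exponents, which gives
\begin{equation}\label{total}
\chi(V_s)=n-\bigl(n-\gamma+\varphi(s)+\{\gamma\}\bigr)=[\gamma]-\varphi(s).
\end{equation}

Near $1$, take a frame in which $\nabla=d+R\,dt/t$ and a constant vector $e$ spanning the image of $R$. Let $W_s\supset V_s$ be the bundle obtained by adjoining $e/t$ at $1$. Since $\D=\pm t\partial_t$ at $0$ and $\infty$,
\[
\nabla_\D V_s\subset W_s,\qquad\text{and $W_s/V_s$ has length one.}
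\]
Put $\cG^p_s=\gr_pW_s$. The Higgs field extends to $\theta:\cE^p_s\to\cG^{p+1}_s$. The inclusion $\cE^p_s\subset\cG^p_s$ has colength one for a single index $p$, and is an equality for all others. That index is determined near $1$, so it does not depend on $s$. We shift the numbering of the Hodge filtration so that it is $[\gamma]+1$. Thus
\begin{equation}\label{shift}
\chi(\cG^p_s)=\chi(\cE^p_s)+\one_{p=[\gamma]+1}.
\end{equation}
We will see in Section~\ref{local} that this is the numbering of the introduction.

\begin{proposition}\label{key}
For every regular $s\in I$ and every $p\in\Z$,
\[
\chi(\cE^p_s)=\one_{p\le[\gamma]}-\one_{p\le\varphi(s)}.
\]
\end{proposition}

\begin{proof}
The map $\theta:\cE^p_s\to\cG^{p+1}_s$ is injective on $H^0$ by Lemma~\ref{vanishing}. We claim that it is surjective on $H^1$. By Serre duality, this means that its transpose is injective on global sections of $(\cG^{p+1}_s)^*\otimes\Omega^1_{\PP}$, which is a graded piece of $W_s^*\otimes\Omega^1_{\PP}$. Dividing by $dz/z$ identifies $\Omega^1_{\PP}$ with the sheaf of functions vanishing at $0$ and $\infty$, and then
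\[
W_s^*\otimes\Omega^1_{\PP}\subset (V^*)_{-s}.
\]
Indeed, at $0$ and $\infty$ each exponent $a$ of $V_s$ becomes $1-a$, and the two sides agree because $s$ is regular. At $1$, if $\{\gamma\}\neq0$, then $R$ is diagonalizable and $W_s$ is the Deligne extension with exponents $0,\dots,0,\{\gamma\}-1$, so its dual has exponents in $[0,1)$. If $\{\gamma\}=0$, then $W_s^*\subset(V_s)^*$, whose exponents at $1$ are zero. The claim now follows from Lemma~\ref{vanishing} applied to $V^*$, for which $-s$ is regular.

Consequently the integers $\chi(\cG^{p+1}_s)-\chi(\cE^p_s)$, for $p\in\Z$, are nonnegative. Their sum is $\chi(W_s)-\chi(V_s)=1$. So one of them, say for $p=m$, equals $1$ and the others vanish. With \eqref{shift}, this reads
\[
\chi(\cE^p_s)-\chi(\cE^{p+1}_s)=\one_{p=[\gamma]}-\one_{p=m}.
\]
As $\cE^p_s=0$ for large $p$, we get $\chi(\cE^p_s)=\one_{p\le[\gamma]}-\one_{p\le m}$. Summing over $p$ gives $\chi(V_s)=[\gamma]-m$, and $m=\varphi(s)$ by \eqref{total}.
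\end{proof}

\subsection{Local Hodge invariants and proof of Theorem~\ref{main}}\label{local}
Let $a$ be one of the $\alpha$'s and $\epsilon>0$ small. No $\beta_j$ is congruent to $a$, so $V_{a-\epsilon}$ and $V_{a+\epsilon}$ differ only at $0$, where they are $V^a$ and $V^{>a}$. Proposition~\ref{key} gives
\begin{align*}
\nu^p_a(0)=\chi(\cE^p_{a-\epsilon})-\chi(\cE^p_{a+\epsilon})
&=\one_{\varphi(a-\epsilon)<p\le\varphi(a+\epsilon)}\\
&=\#\{i\mid\alpha_i=a,\ f(\alpha_i)=p\}.
\end{align*}
If $b$ is one of the $\beta$'s, then $V_{b+\epsilon}$ and $V_{b-\epsilon}$ differ only at $\infty$, where they are $V^{-b}$ and $V^{>-b}$. Hence
\begin{align*}
\nu^p_{1-b}(\infty)=\chi(\cE^p_{b+\epsilon})-\chi(\cE^p_{b-\epsilon})
&=\one_{\varphi(b+\epsilon)<p\le\varphi(b-\epsilon)}\\
&=\#\{j\mid\beta_j=b,\ f(\beta_j)=p-1\}.
\end{align*}
At $1$ the only possible nonzero weight is $\{\gamma\}$. If $\{\gamma\}\ne0$, then $W_s=V^{\{\gamma\}-1}$ and $V_s=V^{>\{\gamma\}-1}$ near $1$, so \eqref{shift} says that
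\[
\nu^p_{\{\gamma\}}(1)=\one_{p=[\gamma]+1}.
\]

Summing the invariants at $0$ gives $\rk\cE^p=\#\{i\mid f(\alpha_i)=p\}=h_p$. This is zero for $p\le0$ and positive for $p=1$, so our numbering is that of the introduction.

Finally take $s\in(\beta_n-1,\alpha_1)$. Then $V_s$ is the extension which defines $\delta^p$, and $\varphi(s)=0$. Proposition~\ref{key} becomes $\delta^p+h_p=\one_{p\le[\gamma]}$ for $p\ge1$, which is \eqref{delta}. Inserting the local invariants in \eqref{defpar} gives \eqref{par}. \qed

\begin{remark}
Proposition~\ref{key} determines $\deg\cE^p_s$ for every real $s$, in particular for $s=0$ wherever $0$ lies among the parameters. Indeed, multiplication by $z$ identifies $V_s$ with $V_{s+1}$. Moreover $V_s=V_{s-\epsilon}$ if $s$ is one of the $\alpha$'s, and $V_s=V_{s+\epsilon}$ if $s$ is one of the $\beta$'s.
\end{remark}

\section{Observations}

\subsection{The numbering of the parameters}\label{numbering}
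The right-hand side of \eqref{printed} equals
\[
h_p-\#\{j>n-[\gamma]\mid f(\beta_j)=p-1\}.
\]
By \eqref{delta}, formula \eqref{printed} thus holds for all $p$ exactly when the last $[\gamma]$ of the $\beta$'s have heights $0,\dots,[\gamma]-1$ in some order. This can always be arranged by renumbering. Indeed $\gamma=\int_I\varphi$, and $\varphi$ is supported in an interval of length less than one. So the walk rises above $\gamma$ before it comes down to $0$ by unit steps.

Suppose now that the $\beta$'s are numbered in order of appearance. Then $f(\beta_j)\le n-j$, with equality if and only if $\beta_j>\alpha_n$. Summing over $j>n-[\gamma]$, we see that \eqref{printed} holds for all $p$ if and only if
\begin{equation}\label{condition}
\beta_j>\alpha_n\quad\text{for all }j>n-[\gamma].
\end{equation}
This is automatic if $[\gamma]\le1$ or if all the $\alpha$'s precede all the $\beta$'s, which covers the numerical experiments of \cite{Fou}. The degeneration used there sends $[\gamma]$ of the $\beta$'s to $1$ and all other parameters to $0$, and it can preserve their order only under \eqref{condition}.

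The need for a correction can be seen without Theorem~\ref{main}. Take
\[
\alpha=\tfrac1{20}(0,1,2,18),\qquad\beta=\tfrac1{20}(15,16,17,19),\qquad\gamma=\tfrac{23}{10}.
\]
The $\beta$'s have heights $2,1,0,0$, so \eqref{printed} and \eqref{par} would give $\delta^1=0$ and $\degpar\cE^1=11/10$. Now subtract $18/20$ from all parameters. This twists $V$ by a unitary flat line bundle and does not change the parabolic degrees. The parameters become
\[
\alpha=\tfrac1{20}(0,2,3,4),\qquad\beta=\tfrac1{20}(1,17,18,19),
\]
and the same formulas give $\delta^1=-1$ and $\degpar\cE^1=1/10$. Theorem~\ref{main} gives $1/10$ in both cases.

Changing the starting point does not always restore \eqref{condition}. For $\alpha=\frac1{40}(0,1,2,3,37)$ and $\beta=\frac1{40}(34,35,36,38,39)$ the walk has a single lowest point, $[\gamma]=3$, and $\beta_3<\alpha_5$.

\subsection{Two known examples}
For the Calabi--Yau parameters $\alpha=(0,0,0,0)$ and $\beta=(\mu_1,\mu_2,1-\mu_2,1-\mu_1)$, with $0<\mu_1\le\mu_2\le1/2$, we have $\gamma=2$ and $h_1=\dots=h_4=1$. Theorem~\ref{main} gives the degrees $0,0,-1,-1$ and the parabolic degrees $\mu_1,\mu_2,-\mu_2,-\mu_1$, as found in \cite{EKMZ}.

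If the $\alpha$'s and $\beta$'s alternate, then $h_1=n$ and $[\gamma]=0$. We get $\delta^1=-n$ and parabolic degree zero, in agreement with the bundle $\cO(-1)^{\oplus n}$ of \cite{Wu}.

\end{document}
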